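\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}
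\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Fernando-Kac subalgebras]{Fernando-Kac subalgebras of semi-simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using universal induced modules and localizations of highest weight modules, we determine which subalgebras of a complex semi-simple Lie algebra occur as the set of all elements acting locally finitely on some simple module. The answer is given in terms of the nilpotent elements orthogonal to the subalgebra. We also explain why it does not carry over to non-reductive Lie algebras.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

Throughout, the ground field is $\C$ and $\g$ is a finite-dimensional semi-simple Lie algebra. For a simple $\g$-module $M$, set
\[ \g[M]:=\{x\in\g \,:\, x \text{ acts locally finitely on } M\}. \]
By a theorem of Fernando \cite{Fe90} and Kac \cite{Ka85}, this is a subalgebra of $\g$. Subalgebras of the form $\g[M]$, with $M$ simple, are called \emph{Fernando-Kac subalgebras}. For example, simple highest weight modules give parabolic subalgebras, cuspidal weight modules give Cartan subalgebras, and the Whittaker modules of \cite{Ko78} give maximal nilpotent subalgebras.

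The problem of describing all Fernando-Kac subalgebras goes back to Penkov and Serganova \cite{PS02}, see also \cite{PSZ04,PZ04}. The main earlier results are the following.
\begin{itemize}
\item Every subalgebra which contains a Cartan subalgebra of $\g$ is a Fernando-Kac subalgebra, see \cite{PS02}.
\item If $M$ is required to have finite multiplicities over $\g[M]$, then the possible reductive parts of $\g[M]$ are the subalgebras, reductive in $\g$, which contain their centralizers, see \cite{PSZ04}.
\item Under the same requirement, the possible $\g[M]$ containing a Cartan subalgebra are known for all simple $\g$ other than $E_8$, see \cite{PSZ04,Mi11}.
\end{itemize}
To the best of our knowledge, no criterion has been available for general subalgebras, or even for all reductive ones.

The present paper solves the problem for all subalgebras of all semi-simple Lie algebras. Let $\mathcal{N}$ be the set of nilpotent elements of $\g$, and let $\perp$ refer to the Killing form. For a subalgebra $\fl\subseteq\g$, define
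\begin{equation}\label{eq:def}
\fl^\sharp:=(\fl^\perp\cap\mathcal{N})^\perp,\qquad\quad
\widehat{\fl}:=\{x\in\fl^\sharp\,:\,[x,\fl]\subseteq[\fl,\fl]\}.
\end{equation}
Then $\fl\subseteq\widehat{\fl}\subseteq\fl^\sharp$. Our main result, Theorem~\ref{thm:main}, says that
\begin{center}
\emph{$\fl$ is a Fernando-Kac subalgebra if and only if $\fl$ is algebraic and $\widehat{\fl}=\fl$.}
\end{center}
For reductive algebraic $\fl$ and for perfect $\fl$, the condition just means that $\fl^\perp$ is spanned by nilpotent elements. It follows that all self-normalizing subalgebras, all algebraic toral subalgebras and all subalgebras consisting of nilpotent elements are Fernando-Kac subalgebras. It also follows that the class of Fernando-Kac subalgebras is closed under intersections.

We use universal modules as in the work \cite{MM21} of Mazorchuk and Mr{\dj}en on $\fsl_2$-locally finite modules over $\fsl_2\ltimes L(4)$. They obtain simple modules as quotients of universal induced modules, reduced modulo a central character. To understand these, they pass to a completion of a highest weight module, defined by localization in the manner of Enright \cite{En79} and Arkhipov \cite{Ar04}. Our proof has two steps. Comparing the universal modules with highest weight theory shows that $\widehat{\fl}$ acts locally finitely whenever $\fl$ does. Localizing highest weight modules produces a simple module on which nothing outside of $\widehat{\fl}$ does. This second step resembles their completion, but we invert $\fl$-eigenvectors instead of a root vector, and we twist the localization instead of taking a quotient of it.

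Several further ideas are borrowed. Twisted localization was used by Mathieu \cite{Ma00}, and $\mathcal{D}$-modules were used to construct simple modules with a given $\g[M]$ in \cite{PS02}. The first step relies on a theorem of Beilinson and Bernstein \cite{BB83}. The description of $\fl^\sharp$ in Lemma~\ref{lem:sharp} is modeled on Knop's theory of invariant differential operators and central automorphisms of homogeneous spaces \cite{Kn94,Kn96}.

Section~\ref{s2} collects preliminaries. The main theorem is proved in Section~\ref{s3}, except for one inclusion in Lemma~\ref{lem:sharp}, which is postponed to Section~\ref{s5}. Section~\ref{s4} discusses two related questions which our result does not answer.

\section{Notation and preliminaries}\label{s2}

Let $G$ be the connected, simply connected group with Lie algebra $\g$. Fix a Borel subgroup $B=TN$, with Lie algebra $\bb=\h\oplus\n$. Denote by $P$ the weight lattice, by $P^+$ the set of dominant weights, by $W$ the Weyl group and by $X=G/B$ the flag variety. Put $U:=U(\g)$ and let $Z(\g)$ be the center of $U$.

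A subalgebra of $\g$ is \emph{algebraic} if it is the Lie algebra of a closed subgroup of $G$. A subalgebra generated by algebraic subalgebras is algebraic, and so is every perfect subalgebra, cf. \cite[\S7]{Bo91}. An \emph{integral element} of a closed subgroup $H$ is the derivative at $1$ of a homomorphism $\C^\ast\to H$, viewed as an element of $\Lie H$. The integral elements of a torus form a lattice which spans its Lie algebra.

\subsection{Locally finite elements}

By Schur's lemma \cite[2.6.5]{Di96}, each endomorphism of a simple $\g$-module $M$ is a scalar. In particular, $M$ has a central character.

For $x\in\g$, the vectors $v\in M$ with $\dim\C[x]v<\infty$ are called \emph{$x$-finite}. They form a submodule, so $x\in\g[M]$ as soon as $M$ has one non-zero $x$-finite vector. If $\fl\subseteq\g[M]$ is a subalgebra, then the PBW theorem shows that each vector of $M$ generates a finite-dimensional $\fl$-module.

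\begin{lemma}\label{lem:alg}
Every Fernando-Kac subalgebra is algebraic.
\end{lemma}

\begin{proof}
Let $M$ be simple and $x\in\g[M]$. Write $\g=\bigoplus_c\g_c$ and $M=\bigoplus_cM_c$ for the decompositions into generalized eigenspaces of $x$, so that $\g_cM_d\subseteq M_{c+d}$. Let $\varphi\colon\C\to\C$ be $\Q$-linear. The operator which acts on each $\g_c$ as $\varphi(c)$ is a derivation, and hence equals $\ad x_\varphi$ for some $x_\varphi\in\g$.

Let $D$ be the operator which acts on each $M_c$ as $\varphi(c)$. Then $x_\varphi-D$ commutes with the action of $\g$, so it is a scalar. Thus $x_\varphi\in\g[M]$. The element $x$ and the elements $x_\varphi$ span the smallest algebraic subalgebra containing $x$. Therefore $\g[M]$ is generated by algebraic subalgebras.
\end{proof}

\subsection{Universal modules}

Let $\fl\subseteq\g$ be a subalgebra, $E$ a finite-dimensional $\fl$-module, and $\chi\colon Z(\g)\to\C$ a central character with kernel $\mathbf{m}_\chi$. As in \cite{MM21}, consider the \emph{universal modules}
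\[ \mathbf{Q}(E):=U\otimes_{U(\fl)}E,\qquad\quad Q(E,\chi):=\mathbf{Q}(E)/\mathbf{m}_\chi\mathbf{Q}(E). \]
They are noetherian and have at most countable dimension. Each simple module $M$ with $\fl\subseteq\g[M]$ is a quotient of $Q(E,\chi)$, where $E$ is any simple $\fl$-submodule of $M$ and $\chi$ is the central character of $M$.

The next two statements connect these modules with highest weight theory.

\begin{theorem}[{\cite[Theorem~1]{BB83}}]\label{thm:BB}
Let $M$ be a non-zero finitely generated $\g$-module. Then $M/\n'M\neq0$ for the nilradical $\n'$ of every Borel subalgebra in some dense open subset of $X$.
\end{theorem}

\begin{lemma}\label{lem:HC}
For each central character $\chi$, there is a countable set $\Gamma_\chi\subset\C$ with the following property. If $M$ has central character $\chi$ and $b$ is an integral element of a Borel subgroup $B'$, then all eigenvalues of $b$ on $M/\n'M$ belong to $\Gamma_\chi$. Here $\n'$ is the nilradical of $\Lie B'$.
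\end{lemma}

\begin{proof}
Twisting $M$ by an element of $G$ does not change $\chi$, so we may assume that $B'=B$ and $b\in\h$. Each $z\in Z(\g)$ is congruent modulo $\n U$ to a unique element of $U(\h)$. By Harish-Chandra's theorem \cite[7.4]{Di96}, this makes $U(\h)$ a finitely generated $Z(\g)$-module. Hence $U(\h)$ acts on $M/\n M$ through a finite-dimensional quotient which depends only on $\chi$. It remains to note that $T$ has only countably many integral elements.
\end{proof}

\subsection{The algebra of highest weight modules}\label{s2.3}

The algebra of functions on $G/N$ is graded,
\[ R:=\C[G]^N=\bigoplus_{\lambda\in P^+}R_\lambda, \]
where $R_\lambda$ is the simple $G$-module with highest weight $\lambda$, and $R_0=\C$. The Lie algebra $\g$ acts on $R$ by derivations. We have $R_\lambda=\Gamma(X,\mathcal{L}_\lambda)$, where $\mathcal{L}_\lambda$, for $\lambda\in P$, are the line bundles on $X$.

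We will use the following standard facts, cf. \cite[\S3]{PV94}. The algebra $R$ is a unique factorization domain with constant units, and prime elements of $R$ remain prime in $\C[G]$. For a connected closed subgroup $L\subseteq G$, by an \emph{$L$-eigenvector} we mean a non-zero homogeneous element of $R$ which spans an $L$-stable line. All prime factors of an $L$-eigenvector are $L$-eigenvectors.

If $f\in R$ is homogeneous and non-zero, then the localization $R_f$ is $P$-graded. Its component $(R_f)_\nu$ is the space of sections of $\mathcal{L}_\nu$ over the open set $X_f\subseteq X$ where $f$ does not vanish. For a prime $p\in R$, we write $\ord_p$ for the corresponding valuation on the field of fractions of $R$.

\section{Fernando-Kac subalgebras of $\g$}\label{s3}

In Subsections~\ref{s3.1}--\ref{s3.3}, we fix a connected closed subgroup $L\subseteq G$, with Lie algebra $\fl$.

\subsection{The subalgebras $\fl^\sharp$ and $\widehat{\fl}$}\label{s3.1}

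The orthogonal complement of a Borel subalgebra is its nilradical, and $\mathcal{N}$ is the union of all these nilradicals. Hence
\begin{equation}\label{eq:borel}
\fl^\sharp=\bigcap_{\bb'}(\fl+\bb'),
\end{equation}
where $\bb'$ runs over all Borel subalgebras of $\g$.

Denote by $L^\sharp$ the identity component of the group of all $g\in G$ such that $gf\in\C f$ for every $L$-eigenvector $f$. Its Lie algebra consists of all $x\in\g$ such that $xf\in\C f$ for every $L$-eigenvector $f$.

\begin{lemma}\label{lem:sharp}
\begin{enumerate}[(i)]
\item\label{sharp1} The subgroup $L$ is normal in $L^\sharp$, and $L^\sharp/L$ is a torus.
\item\label{sharp2} We have $\Lie L^\sharp=\fl^\sharp$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Chevalley's theorem \cite[5.1]{Bo91}, the group $L$ is the stabilizer of a line $\C v$ in a finite-dimensional $G$-module. Decompose this module into simple summands and let $v_1,\dots,v_k$ be the non-zero components of $v$. Each $v_i$ spans an $L$-stable line, so $L^\sharp$ acts on it by a character $\psi_i$. Now $L$ is the subgroup of $L^\sharp$ defined by $\psi_1=\dots=\psi_k$. This proves \eqref{sharp1}.

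Let $x\in\fl^\sharp$ and let $f\in R_\lambda$ be a prime $L$-eigenvector. Suppose that $f$ vanishes at $y\in X$, and let $\bb_y$ be the corresponding Borel subalgebra. By \eqref{eq:borel}, we can write $x=l+b$ with $l\in\fl$ and $b\in\bb_y$. We have $lf\in\C f$, and $b$ acts on the fiber of $\mathcal{L}_\lambda$ at $y$ by a scalar. Hence $xf$ vanishes at $y$. Since $f$ is prime, it divides $xf$, and comparing degrees gives $xf\in\C f$. Every $L$-eigenvector is a product of prime ones, so $\fl^\sharp\subseteq\Lie L^\sharp$.

The opposite inclusion is proved in Section~\ref{s5}, which uses nothing else from the present section.
\end{proof}

Choose a Levi subgroup $K^\sharp$ of $L^\sharp$. By Lemma~\ref{lem:sharp}\eqref{sharp1}, the groups $L$ and $L^\sharp$ have the same unipotent radical, whose Lie algebra we denote by $\fu$. For the same reason, the algebraic subalgebra $\fk:=\fl\cap\Lie K^\sharp$ contains the derived algebra of $\Lie K^\sharp$. Hence there is a central torus $A$ in $K^\sharp$ whose Lie algebra $\fa$ satisfies
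\begin{equation}\label{eq:dec}
\fl=\fk\oplus\fu,\qquad \fl^\sharp=\fl\oplus\fa,\qquad [\fa,\fk]=0.
\end{equation}

The torus $A$ acts on $\fl/[\fl,\fl]$ and fixes the image of $\fk$. Choose $A$-weight vectors $n_1,\dots,n_m\in\fu$ whose classes form a basis of the sum of the weight spaces of non-zero weight in $\fl/[\fl,\fl]$. Let $\alpha_j\in\fa^\ast$ be the weight of $n_j$. Directly from \eqref{eq:def} we get
\begin{equation}\label{eq:hat}
\widehat{\fl}=\fl\oplus\widehat{\fa},\qquad\text{where}\qquad \widehat{\fa}:=\bigcap_{j=1}^m\Ker\alpha_j .
\end{equation}
In particular, $\widehat{\fl}$ is a subalgebra, and $\widehat{\fa}$ is spanned by integral elements of $A$.

\subsection{Endomorphisms of universal modules}\label{s3.2}

Let $E$ be a finite-dimensional $\fl$-module, and let $x$ be a non-zero integral element of $A$ such that
\begin{equation}\label{eq:kill}
[x,\fl]\,E=0.
\end{equation}
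For $u\in U$, $l\in\fl$ and $e\in E$, we then have $ulx\otimes e=ux\otimes le$ in $\mathbf{Q}(E)$. Therefore the formula
\[ t(u\otimes e):=ux\otimes e \]
defines an endomorphism $t$ of $\mathbf{Q}(E)$, and hence also of $Q(E,\chi)$, for any $\chi$.

\begin{lemma}\label{lem:countable}
The endomorphism $t-c$ of $Q(E,\chi)$ is surjective for all $c\in\C$ outside of a countable set.
\end{lemma}

\begin{proof}
Put $\fl':=\fl\oplus\C x$ and let $L'\subseteq L^\sharp$ be the corresponding connected subgroup. Then $L'/L\cong\C^\ast$. Fix a maximal toral subalgebra $\ft$ of $\fk$, and let $\ft_\Q$ be the $\Q$-span of the integral elements of the corresponding torus. Then $\ft\oplus\C x$ is the Lie algebra of a maximal torus of $L'$. Let $\Gamma_E$ be the countable set of all eigenvalues on $E$ of all elements of $\ft_\Q$.

By \eqref{eq:kill}, the module $E$ extends to an $\fl'$-module $E_c$ on which $x$ acts as $c$. The cokernel $Q_c$ of $t-c$ has central character $\chi$, and it is generated by an $\fl'$-submodule which is a quotient of $E_c$. Assume that $Q_c\neq0$. By Theorem~\ref{thm:BB}, there is a Borel subgroup $B'$, with Lie algebra $\bb'$ and nilradical $\n'$, such that $Q_c/\n'Q_c\neq0$.

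From \eqref{eq:borel} we have $x\in\fl+\bb'$, so $\fl'\cap\bb'\not\subseteq\fl$. Thus the identity component of $L'\cap B'$ maps onto $L'/L$, and so does each of its maximal tori. Consequently, $L'\cap B'$ has an integral element $b\notin\fl$. This element is $L'$-conjugate to $kx+l$, for some $k\in\Q\setminus\{0\}$ and $l\in\ft_\Q$. Since $L'$ is connected, conjugate elements have the same eigenvalues on $E_c$. So the eigenvalues of $b$ on $E_c$ belong to $kc+\Gamma_E$.

The operator $\ad b$ is diagonalizable with integer eigenvalues. It follows that $b$ acts locally finitely on $Q_c$, with eigenvalues in $kc+\Gamma_E+\Z$. The same holds on the non-zero quotient $Q_c/\n'Q_c$. By Lemma~\ref{lem:HC}, we conclude that
\[ kc\in\Gamma_\chi-\Gamma_E+\Z . \]
The right-hand side is a countable set which does not depend on $c$, and $k$ is a non-zero rational number. The claim follows.
\end{proof}

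\begin{proposition}\label{prop:necessary}
Let $M$ be a simple $\g$-module with $\fl\subseteq\g[M]$. Then $\widehat{\fl}\subseteq\g[M]$. If, in addition, the elements of $\fu$ act locally nilpotently on $M$, then $\fl^\sharp\subseteq\g[M]$.
\end{proposition}

\begin{proof}
Let $E\subseteq M$ be a simple $\fl$-submodule and $\chi$ the central character of $M$. Let $x$ be a non-zero integral element of $A$ which satisfies \eqref{eq:kill}. We first show that $x\in\g[M]$.

A surjective endomorphism of a noetherian module is bijective. So, by Lemma~\ref{lem:countable}, the operator $t-c$ is invertible on $Q(E,\chi)$ for uncountably many $c$. Fix a non-zero $e\in E$. As $Q(E,\chi)$ has at most countable dimension, the vectors $(t-c)^{-1}(1\otimes e)$ are linearly dependent. Clearing denominators, we find a non-zero polynomial $q$ such that $q(t)(1\otimes e)=0$. Under the map $Q(E,\chi)\to M$, this becomes $q(x)e=0$. Hence $x\in\g[M]$.

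The radical of $\fl$ contains $\fu$ and acts on the simple module $E$ by scalars. Elements of $[\fl,\fl]$ have trace zero on $E$, so $\fu\cap[\fl,\fl]$ annihilates $E$. For $x\in\widehat{\fa}$, we have $[x,\fl]\subseteq\fu\cap[\fl,\fl]$ by \eqref{eq:dec} and \eqref{eq:def}. Thus \eqref{eq:kill} holds for all $x\in\widehat{\fa}$, and the first claim follows from \eqref{eq:hat}.

Under the additional assumption we have $\fu E=0$. Then \eqref{eq:kill} holds for all $x\in\fa$, which gives the second claim.
\end{proof}

\subsection{Completions of highest weight modules}\label{s3.3}

Let $f=f_1\cdots f_r$ be a product of pairwise non-proportional homogeneous primes of $R$, and let $\phi\in(R_f)_0$.

\begin{definition}
The \emph{completion} $\mathbf{C}(f,\phi)$ is the $P$-graded vector space $R_f$, with the action of $\g$ given by
\begin{equation}\label{eq:action}
x\ast g:=xg+\frac{xf}{2f}\,g+(x\phi)\,g,\qquad x\in\g,\quad g\in R_f .
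\end{equation}
\end{definition}

This is the Leibniz rule for the formal expression $g\,f^{1/2}e^{\phi}$, so \eqref{eq:action} does define a $\g$-module. Each graded component $\mathbf{C}(f,\phi)_\nu$ is a submodule.

\begin{lemma}\label{lem:socle}
The module $\mathbf{C}(f,\phi)$ has a simple submodule.
\end{lemma}

\begin{proof}
Let $\delta$ be the degree of $f$. Choose $\nu\in P$ such that $\mu:=\nu+\frac12\delta$ is non-negative on all positive coroots. Let $\mathcal{D}_\mu$ be the sheaf of twisted differential operators on $X$ with parameter $\mu$, normalized so that $\mathcal{D}_\lambda$ acts on $\mathcal{L}_\lambda$ for $\lambda\in P$. The sheaf $\mathcal{L}_\nu\cdot f^{1/2}e^\phi$ on $X_f$ is a $\mathcal{D}_\mu$-module which is locally free of rank one over $\mathcal{O}_{X_f}$. Let $\mathcal{M}$ be its direct image on $X$. Then $\Gamma(X,\mathcal{M})=\mathbf{C}(f,\phi)_\nu$.

Locally on $X$, the sheaf $\mathcal{M}$ is the direct image of an integrable connection from the complement of a hypersurface. Hence it is holonomic and has finite length, cf. \cite[Chapter~3]{HTT08}. By our choice of $\mu$ and the localization theorem \cite{BB81}, the functor $\Gamma(X,-)$ is an equivalence from quasi-coherent $\mathcal{D}_\mu$-modules to $\g$-modules with the corresponding central character. So $\mathbf{C}(f,\phi)_\nu$ is non-zero and has finite length.
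\end{proof}

\begin{lemma}\label{lem:poles}
Let $x\in\g$. If
\begin{equation}\label{eq:stab}
xf_i\in\C f_i\ \text{ for all } i\qquad\text{and}\qquad x\phi\in\C,
\end{equation}
then $x$ acts locally finitely on $\mathbf{C}(f,\phi)$. Otherwise, $\mathbf{C}(f,\phi)$ has no non-zero $x$-finite vectors.
\end{lemma}

\begin{proof}
If \eqref{eq:stab} holds, then $x$ preserves each of the finite-dimensional spaces $f^{-k}R_\lambda$, and these span $R_f$.

Assume that \eqref{eq:stab} fails. We will find $p\in\{f_1,\dots,f_r\}$ such that
\begin{equation}\label{eq:drop}
\ord_p(x\ast g)<\ord_p(g)\qquad\text{for all non-zero } g\in R_f .
\end{equation}
This suffices, since then $g$, $x\ast g$, $x\ast(x\ast g),\dots$ are linearly independent. Note that the derivation $x$ preserves the local ring of every prime $p$.

Suppose first that $xp\notin\C p$ for some $p=f_i$. Then $p$ does not divide $xp$, as the two have the same degree. Put $k:=\ord_p(g)$. We have
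\[ xg+\frac{xf}{2f}\,g=\Bigl(k+\frac12\Bigr)\frac{xp}{p}\,g+g',\qquad\text{where }\ord_p(g')\geq k . \]
So the left-hand side has order exactly $k-1$. If $\ord_p(\phi)\geq0$, then $\ord_p(x\phi)\geq0$, and hence $\ord_p(x\ast g)=k-1$. If $\ord_p(\phi)=-d<0$, then $\ord_p(x\phi)=-d-1$, and hence $\ord_p(x\ast g)=k-d-1$. In both cases \eqref{eq:drop} holds.

Suppose now that $xf_i\in\C f_i$ for all $i$, but $x\phi\notin\C$. Since $x\phi\in(R_f)_0$ and $R_0=\C$, we have $\ord_p(x\phi)<0$ for some $p=f_i$. The first two summands in \eqref{eq:action} have order at least $\ord_p(g)$, and the third one has smaller order. Again \eqref{eq:drop} holds.
\end{proof}

\begin{remark}
For a prime $f$, the quotient $R_f/R$ is the analogue of the bimodule $U_{(f)}/U$ which defines the completion functor in \cite{MM21}. The above proof applies to it as well, with $k+\frac12$ replaced by the negative integer $k$. If $f$ has several prime factors, then a simple submodule of $R_f/R$ has poles along only one of them. The twist avoids this difficulty.
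\end{remark}

It remains to choose $f$ and $\phi$. We start with the function $\phi$.

\begin{lemma}\label{lem:phi}
For each $j\in\{1,\dots,m\}$, there are a character $\epsilon_j$ of $\fl$ with $\epsilon_j(n_i)=\delta_{ij}$, an $L$-eigenvector $h_j$, and an element $g_j\in R$ of the same degree as $h_j$, such that $\phi_j:=g_j/h_j$ satisfies
\[ l\phi_j=\epsilon_j(l)\quad\text{for } l\in\fl,\qquad\quad a\phi_j=-\alpha_j(a)\phi_j\quad\text{for } a\in\fa . \]
\end{lemma}

\begin{proof}
Let $\epsilon_j$ be the functional on $\fl/[\fl,\fl]$ which vanishes on the $A$-fixed part and satisfies $\epsilon_j(n_i)=\delta_{ij}$. Its kernel $\fl_j\subset\fl$ is an ideal of $\fl^\sharp$, and $\fl=\fl_j\oplus\C n_j$. Since $\fl_j=\fk\oplus(\fu\cap\fl_j)$, this ideal is algebraic. Let $L_j$ be the corresponding connected normal subgroup of $L^\sharp$.

Apply Lemma~\ref{lem:sharp}\eqref{sharp1} to $L_j$. As $L_j^\sharp/L_j$ is a torus, each nilpotent element of $\Lie L_j^\sharp$ belongs to $\fl_j$. Therefore $n_j\notin\Lie L_j^\sharp$, and so some $L_j$-eigenvector is not annihilated by $n_j$. In other words, there are $\lambda\in P^+$ and a rational character $\psi$ of $L_j$ such that the $\psi$-eigenspace $V\subseteq R_\lambda$ satisfies $n_jV\neq0$. The connected group $L^\sharp$ fixes all rational characters of its normal subgroup $L_j$, so $V$ is $L^\sharp$-stable.

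The operator $n_j$ on $V$ is nilpotent and non-zero, and the kernels of its powers are $A$-stable. Hence there is an $A$-weight vector $g_j\in V$ such that $h_j:=n_jg_j\neq0$ and $n_jh_j=0$. Then $h_j$ is an $L$-eigenvector, and $n_j\phi_j=1$. We have $\fl_j\phi_j=0$, since $\fl_j$ acts on $g_j$ and $h_j$ by the same character. Finally, the $A$-weight of $h_j$ exceeds that of $g_j$ by $\alpha_j$.
\end{proof}

\begin{proposition}\label{prop:sufficient}
There is a simple $\g$-module $M$ with $\g[M]=\widehat{\fl}$. If $\fl=\fl^\sharp$, then $M$ can be chosen so that all nilpotent elements of $\fl$ act on it locally nilpotently.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:sharp}\eqref{sharp2}, the subalgebra $\fl^\sharp$ is the common stabilizer of the lines spanned by the prime $L$-eigenvectors. As $\g$ is finite-dimensional, finitely many of these lines suffice. So we can choose pairwise non-proportional prime $L$-eigenvectors $f_1,\dots,f_r$ such that
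\[ \fl^\sharp=\{x\in\g\,:\,xf_i\in\C f_i\text{ for all } i\}. \]
Enlarging the list, we may assume that it contains, up to scalars, all prime factors of the $h_j$ from Lemma~\ref{lem:phi}. Put $f:=f_1\cdots f_r$ and $\phi:=\phi_1+\dots+\phi_m\in(R_f)_0$.

For $x=l+a\in\fl^\sharp$, with $l\in\fl$ and $a\in\fa$, we have
\[ x\phi=\sum_{j}\epsilon_j(l)-\sum_j\alpha_j(a)\phi_j,\qquad\text{and hence}\qquad n_j(x\phi)=-\alpha_j(a). \]
So $x\phi$ is constant if and only if $a\in\widehat{\fa}$. By \eqref{eq:hat}, the elements of $\g$ which satisfy \eqref{eq:stab} are exactly those of $\widehat{\fl}$. Let $M$ be a simple submodule of $\mathbf{C}(f,\phi)$, given by Lemma~\ref{lem:socle}. Then $\g[M]=\widehat{\fl}$ by Lemma~\ref{lem:poles}.

If $\fl=\fl^\sharp$, then $\fa=0$, $m=0$ and $\phi=0$. A nilpotent element of $\fl$ annihilates $f$, and therefore acts nilpotently on each $f^{-k}R_\lambda$.
\end{proof}

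\subsection{The classification}\label{s3.4}

We can now state and prove our main theorem.

\begin{theorem}\label{thm:main}
Let $\fl$ be a subalgebra of a semi-simple Lie algebra $\g$, and define $\fl^\sharp$ and $\widehat{\fl}$ by \eqref{eq:def}.
\begin{enumerate}
\item\label{main1} The subalgebra $\fl$ is a Fernando-Kac subalgebra if and only if it is algebraic and $\widehat{\fl}=\fl$.
\item\label{main2} If $\fl$ is algebraic, then $\widehat{\fl}$ is the smallest Fernando-Kac subalgebra which contains $\fl$.
\item\label{main3} The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $\fl=\g[M]$ for a simple module $M$ on which all nilpotent elements of $\fl$ act locally nilpotently;
\item $\fl$ is algebraic and $\fl^\perp$ is spanned by nilpotent elements.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\fl$ be algebraic. By Proposition~\ref{prop:sufficient}, $\widehat{\fl}$ is a Fernando-Kac subalgebra. By Proposition~\ref{prop:necessary}, it lies in each Fernando-Kac subalgebra which contains $\fl$. This proves \eqref{main2}. Claim \eqref{main1} follows from \eqref{main2} and Lemma~\ref{lem:alg}.

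The space $\fl^\perp$ is spanned by nilpotent elements if and only if $\fl^\sharp=\fl$. So \eqref{main3} follows from Lemma~\ref{lem:alg} and the second claims of the two propositions.
\end{proof}

The center of a reductive Lie algebra acts by scalars on every simple module. Hence the theorem also settles the problem for reductive Lie algebras.

\begin{corollary}
Any intersection of Fernando-Kac subalgebras of $\g$ is a Fernando-Kac subalgebra.
\end{corollary}

\begin{proof}
The intersection $\fl$ is algebraic by Lemma~\ref{lem:alg}. By Theorem~\ref{thm:main}\eqref{main2}, each of the given subalgebras contains $\widehat{\fl}$. Hence $\widehat{\fl}=\fl$.
\end{proof}

\begin{corollary}\label{cor:reductive}
Let $\fl$ be either perfect or the Lie algebra of a reductive subgroup of $G$. Then $\fl$ is a Fernando-Kac subalgebra if and only if $\fl^\perp$ is spanned by nilpotent elements.
\end{corollary}

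\begin{proof}
In both cases $\fl$ is algebraic and $A$ acts trivially on $\fl/[\fl,\fl]$. So $\widehat{\fl}=\fl^\sharp$ by \eqref{eq:hat}.
\end{proof}

\subsection{Examples}\label{s3.5}

A subalgebra which contains a Cartan subalgebra is self-normalizing. So the first part of the next statement includes the theorem of \cite{PS02}.

\begin{proposition}
The following are Fernando-Kac subalgebras:
\begin{enumerate}
\item\label{ex1} every self-normalizing subalgebra and, more generally, every algebraic subalgebra $\fl$ such that $N_\g(\fl)/\fl$ has zero center;
\item\label{ex2} every algebraic subalgebra of $\h$;
\item\label{ex3} every subalgebra which consists of nilpotent elements.
\end{enumerate}
\end{proposition}

\begin{proof}
Normalizers are algebraic, so for \eqref{ex1} it is enough to treat the more general case. The identity component of $N_G(L)$ normalizes $L^\sharp$ and, being connected, acts trivially on the torus $L^\sharp/L$. Thus $\fl^\sharp/\fl$ is central in $N_\g(\fl)/\fl$, and so $\fl^\sharp=\fl$.

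Let $\fl\subseteq\h$ be algebraic. Then $\fl^\perp$ contains all root vectors, so $\fl^\sharp\subseteq\h$. Let $\beta$ be an element of the root lattice which vanishes on $\fl$, and choose $\lambda$ such that both $0$ and $\beta$ are weights of $R_\lambda$. The sum of these two weight spaces is annihilated by $\fl$. By Lemma~\ref{lem:sharp}\eqref{sharp2}, each element of $\fl^\sharp$ acts on it by a scalar, so $\beta$ vanishes on $\fl^\sharp$. Such $\beta$ span the annihilator of $\fl$ in $\h^\ast$, which proves \eqref{ex2}.

Finally, let $\fl=\fu$ consist of nilpotent elements, and suppose that $\widehat{\fa}$ contains some $x\neq0$. The semi-simple element $x$ acts trivially on $\fu/[\fu,\fu]$, and hence on $\fu$. After conjugation, we may assume that $x\in\h$ and that $\fu$ lies in the sum of the root spaces of the centralizer of $x$. Choose a root $\alpha$ with $\alpha(x)\neq0$, and let $e_\alpha,h_\alpha,f_\alpha$ be the corresponding $\fsl_2$-triple. The element $h_\alpha+e_\alpha-f_\alpha$ is nilpotent. It is orthogonal to $\fu$ but not to $x$, which contradicts $x\in\fl^\sharp$. This proves \eqref{ex3}.
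\end{proof}

\begin{example}
Let $\fl=\fsl_p\oplus\fsl_q\subset\fsl_{p+q}$, where $p\geq q\geq1$. Then $\fl^\perp$ consists of the traceless matrices
\[ \begin{pmatrix} aI_p & Y\\ Y' & dI_q\end{pmatrix},\qquad a,d\in\C . \]
If $p>q$, then $Y'$ has a non-zero kernel, so $a$ is an eigenvalue. Hence all nilpotent elements of $\fl^\perp$ have $a=d=0$. If $p=q$, then $a=1$, $d=-1$, $Y=-Y'=I_p$ gives a nilpotent matrix, which spans $\fl^\perp$ together with the root vectors in $\fl^\perp$. By Corollary~\ref{cor:reductive}, $\fl$ is a Fernando-Kac subalgebra if and only if $p=q$.
\end{example}

\begin{example}
Let $\fl=\ft\oplus\n$, where $\ft\subseteq\h$ is algebraic. Then $\fl^\perp\cap\mathcal{N}=\n$, so $\fl^\sharp=\bb$. The non-zero weights of $\h$ on $\fl/[\fl,\fl]$ are the simple roots which vanish on $\ft$. Hence $\fl$ is a Fernando-Kac subalgebra if and only if $\ft$ is the center of a standard Levi subalgebra. This shows that $\widehat{\fl}$ cannot be replaced by $\fl^\sharp$ in Theorem~\ref{thm:main}\eqref{main1}.
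\end{example}

\begin{example}
For $k\geq1$, embed the conformal Galilei algebra $\fl=\fsl_2\ltimes L(k)$ into $\fsl_{k+2}$ as an algebra of affine transformations of the $(k+1)$-dimensional simple module $L(k)$. The ideal $L(k)$ is the nilradical of a parabolic subalgebra $\mathfrak{p}$, and so $\fl^\perp\subseteq\mathfrak{p}$. Let $z$ span the center of the Levi factor of $\mathfrak{p}$. All nilpotent elements of $\mathfrak{p}$ are orthogonal to $z$, and $N_\g(\fl)=\fl\oplus\C z$. As $\fl$ is perfect, we get $\widehat{\fl}=\fl\oplus\C z$. Thus $\fl$ is not a Fernando-Kac subalgebra of $\fsl_{k+2}$, while $\fl\oplus\C z\cong\mathfrak{gl}_2\ltimes L(k)$ is.
\end{example}

\section{Difficulties with two related problems}\label{s4}

\subsection{Non-reductive Lie algebras}

Fernando-Kac subalgebras are defined for any finite-dimensional Lie algebra, but our results do not extend to this generality. Consider the Lie algebra with basis $h,y$ and bracket $[h,y]=y$. The subalgebra $\C h$ is self-normalizing. If $h$ has an eigenvector $v$ in a simple module $M$, then $M=\C[y]v$. The submodule $yM$ does not contain $v$, for weight reasons, so it is zero. Hence $M$ is one-dimensional, and $\C h$ is not a Fernando-Kac subalgebra. We do not know a criterion for arbitrary Lie algebras.

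\subsection{Finite multiplicities}

The modules of Proposition~\ref{prop:sufficient} need not have finite multiplicities over $\g[M]$, and in general this cannot be repaired. For example, $\h$ is always a Fernando-Kac subalgebra. However, by \cite{Fe90}, it can be realized by a module with finite multiplicities only if all simple ideals of $\g$ have type $A$ or $C$. The subalgebras which can be realized with finite multiplicities are the subject of a separate problem, studied in \cite{PSZ04,Mi11}. Theorem~\ref{thm:main} does not solve that problem.

\section{Proof of Lemma~\ref{lem:sharp}}\label{s5}

It remains to show that each $x\in\Lie L^\sharp$ is orthogonal to $\fl^\perp\cap\mathcal{N}$. We will prove that, in a suitable universal module, $x$ is integral over $Z(\g)$, and then pass to symbols. The idea is that of \cite{Kn94}.

\subsection{A universal module and its finite-dimensional quotients}

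As before, write $L$ as the stabilizer of a line $\C v$ in a finite-dimensional $G$-module. Let $\psi$ be the character by which $L$ acts on $v$. Put $L_1:=\Ker\psi$ and $\fl_1:=\Lie L_1$. Then $G/L_1\cong Gv$ is quasi-affine. The next lemma says that finite-dimensional modules separate the points of the universal module $U/U\fl_1$.

\begin{lemma}\label{lem:separate}
If $u\in U$ annihilates $R_\lambda^{L_1}$ for all $\lambda\in P^+$, then $u\in U\fl_1$.
\end{lemma}

\begin{proof}
Let $U$ act on functions on $G$ by left invariant differential operators. For a function $F$ defined near the base point of $G/L_1$, denote by $\tilde F$ its pull-back to $G$. The functional $F\mapsto(u\tilde F)(1)$ depends only on a finite jet of $F$. By the PBW theorem, it vanishes if and only if $u\in U\fl_1$.

Since $G/L_1$ is quasi-affine, every jet comes from a global regular function. For such a function, $\tilde F$ is a sum of matrix coefficients $g\mapsto\zeta(gw)$, with $w\in R_\lambda^{L_1}$ and $\zeta\in R_\lambda^\ast$. On this matrix coefficient our functional takes the value $\zeta(uw)=0$.
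\end{proof}

\subsection{A polynomial identity}

Fix $x\in\Lie L^\sharp$. The group $L/L_1$ is either trivial or isomorphic to $\C^\ast$. Therefore
\[ R_\lambda^{L_1}=\bigoplus_k R_{\lambda,k}, \]
where $L$ acts on $R_{\lambda,k}$ by $\psi^k$. Here $k$ runs over $\Z$ if $\psi$ is non-trivial, and $k=0$ otherwise. The element $x$ preserves every line in $R_{\lambda,k}$, so it acts on this space by a scalar $c(\lambda,k)$.

As $R$ is a domain and $x$ is a derivation, the pairs $(\lambda,k)$ with $R_{\lambda,k}\neq0$ form a monoid on which $c$ is additive. Since $\C$ is divisible, $c$ extends to a homomorphism $P\times\Z\to\C$. Thus $c(\lambda,k)=\lambda(\xi)+ka$, for some $\xi\in\h$ and $a\in\C$. If $\psi$ is non-trivial, subtract from $x$ an element $l\in\fl$ with $d\psi(l)=a$. This does not affect the claim to be proved. So we may assume that
\begin{equation}\label{eq:scalar}
x\text{ acts on } R_\lambda^{L_1}\text{ as the scalar }\lambda(\xi),\qquad\text{for all }\lambda\in P^+ .
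\end{equation}

Put $d:=|W|$, and use the dot-action of $W$ to write
\[ \prod_{w\in W}\bigl(\tau-(w\cdot\lambda)(\xi)\bigr)=\tau^d+\sum_{i=1}^d p_i(\lambda)\,\tau^{d-i}, \]
where $\tau$ is a variable. Each $p_i$ is a dot-invariant polynomial of degree at most $i$. By Harish-Chandra's theorem, there is $z_i\in Z(\g)$, of PBW degree at most $i$, which acts on every $R_\lambda$ as $p_i(\lambda)$. From \eqref{eq:scalar} and Lemma~\ref{lem:separate} we obtain
\begin{equation}\label{eq:identity}
x^d+\sum_{i=1}^d z_i\,x^{d-i}\in U\fl_1 .
\end{equation}

\subsection{Completing the proof of Lemma~\ref{lem:sharp}}

By the PBW theorem, the associated graded of $U\fl_1$ is the ideal $\Sym(\g)\fl_1$. Taking the components of degree $d$ in \eqref{eq:identity} gives
\[ x^d+\sum_{i=1}^d \sigma_i\,x^{d-i}\in\Sym(\g)\fl_1, \]
where $\sigma_i\in\Sym^i(\g)^G$. Regard this as a statement about polynomial functions on $\g$, via the Killing form $(-,-)$, and evaluate it at $\eta\in\fl^\perp\cap\mathcal{N}$. The ideal on the right vanishes at $\eta$, because $\fl_1\subseteq\fl$. Each $\sigma_i$ vanishes at $\eta$, being a homogeneous invariant of positive degree. Hence $(x,\eta)^d=0$. Therefore $x\in\fl^\sharp$, and Lemma~\ref{lem:sharp} is proved.\qed

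\end{document}
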